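\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Huisken's convexity theorem in arbitrary codimension]{Huisken's convexity theorem in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean curvature flow of closed submanifolds whose second
fundamental form is close to that of a uniformly convex hypersurface.
The codimension and the convexity ratio are arbitrary, and closeness is
measured in the scale-invariant $L^n$ norm. We prove that such a
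submanifold contracts to a round point if it lies in Euclidean space, or
in a small region of a Riemannian manifold of bounded geometry. A
differentiable sphere theorem and a rigidity theorem for ancient
solutions follow.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$, $n\ge2$, be a closed connected manifold, and let
$F_0:M\to N^{n+d}$ be a smooth immersion into a Riemannian manifold. The
mean curvature flow starting from $F_0$ is the family of immersions
$F_t=F(\cdot,t)$ solving
\begin{equation}
\frac{\partial F}{\partial t}=H,\qquad F(\cdot,0)=F_0,
\end{equation}
where $H$ is the trace of the second fundamental form $A$. The flow
\emph{contracts to a round point} if $F_t(M)$ shrinks to a point in
finite time and, after rescaling, converges smoothly to a round
$n$-sphere.

Huisken \cite{H1} proved that this happens for every closed strictly
convex hypersurface of $\R^{n+1}$. In \cite{H2} he treated sufficiently
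convex hypersurfaces of Riemannian manifolds. In higher codimension,
Andrews and Baker \cite{AB} obtained the same conclusion in Euclidean
space under the condition
\[
|A|^2<a_n|H|^2,\qquad a_n=\min\Big\{\frac4{3n},\frac1{n-1}\Big\}.
\]
Liu, Xu and Zhao \cite{LXZ} carried this over to ambient spaces of
bounded geometry. They describe their result as an extension of Huisken's
theorem in which quadratic pinching takes the place of convexity.

Quadratic pinching is much stronger than convexity, and several authors
have weakened it. Baker and Nguyen \cite{BN} treated surfaces in $\R^4$
with a condition involving the normal curvature. Recently Chow \cite{Ch}
(for $n\ge10$) and Nguyen and Vogiatzi \cite{NV} (for $n\ge5$) found
larger preserved cones that lead to round points. Both of these recent
conditions imply $|A|^2\le\frac2n|H|^2$, whereas on a convex hypersurface
$|A|^2/|H|^2$ can be arbitrarily close to $1$. The integral pinching
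theorems of Liu, Xu, Ye and Zhao \cite{LXYZ} concern almost umbilical
submanifolds. Thus these results reach only a small part of the range of
Huisken's theorem.

This paper covers the whole range. For $0<\e\le1/n$ and $p\in M$, consider
the closed cone
\[
\mathcal C_\e=\{h\otimes\nu:\ \nu\in N_pM,\ |\nu|=1,\
h\in{\rm Sym}^2T_p^*M,\ h\ge\e(\tr h)g\ge0\},
\]
and put
\[
\beta_\e={\rm dist}(A,\mathcal C_\e).
\]
Every closed strictly convex hypersurface, viewed in any codimension, has
$\beta_\e\equiv0$ for some $\e$. At the other extreme, $\beta_{1/n}$ is
the norm of the tracefree part of $A$. As in \cite{LXZ}, the ambient space
is complete and satisfies
\begin{equation}\label{amb}
-K_1\le K_N\le K_2,\qquad|\bar\nabla\bar R|\le L,\qquad{\rm inj}(N)\ge i_N>0.
\end{equation}
We prove the following.

\begin{theorem}\label{main}
Let $n\ge2$, $d\ge1$ and $0<\e\le1/n$. There are $\delta>0$, depending
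only on $n,d,\e$, and $D_0>0$, depending also on the constants in
\eqref{amb}, with the following property. If $F_0:M^n\to N^{n+d}$ is a
closed connected submanifold whose image has diameter at most $D_0$, and
\begin{equation}\label{hyp}
\|\beta_\e\|_{L^n(M)}\le\delta\big(1+\|A\|_{L^n(M)}\big),
\end{equation}
then the mean curvature flow starting from $F_0$ contracts to a round
point. If $N=\R^{n+d}$, the diameter is unrestricted.
\end{theorem}

Condition \eqref{hyp} is scale invariant. It involves no pointwise bound,
and it allows $H$ to vanish. It contains a pointwise condition of the
kind considered in \cite{H2,LXZ}. Where $H\ne0$, write
\[
A=h^H\otimes\frac H{|H|}+A^-,\qquad h^H=\Big\langle A,\frac H{|H|}\Big\rangle .
\]

\begin{theorem}\label{pointwise}
Let $n\ge2$, $d\ge1$ and $0<\e\le1/n$. There are
$\delta_1=\delta_1(n,d,\e)>0$ and $b_1\ge0$, depending also on the
constants in \eqref{amb}, such that every closed connected submanifold
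$M^n$ of $N^{n+d}$ with
\[
|H|>b_1,\qquad h^H\ge\e|H|g,\qquad|A^-|\le\delta_1|H|
\]
contracts to a round point. If $N=\R^{n+d}$, one can take $b_1=0$.
\end{theorem}

For hypersurfaces of $\R^{n+1}$ this is the statement of Huisken's
theorem, which we use in the proof. In higher codimension it does not
follow from the continuous dependence of the flow on smooth initial data,
because $\delta_1$ is independent of $\max|H|/\min|H|$ and of all
derivatives of $A$. We record two consequences.

\begin{coro}
A submanifold satisfying the hypotheses of Theorem \ref{main} or Theorem
\ref{pointwise} is diffeomorphic to the standard sphere $\mathbb S^n$.
\end{coro}

\begin{theorem}\label{ancient}
Let $F:M^n\times(-\infty,T)\to\R^{n+d}$ be a closed connected ancient
solution. If \eqref{hyp} holds, for a fixed $\e$, along a sequence of
times tending to $-\infty$, then $F_t(M)$ is a family of shrinking round
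spheres.
\end{theorem}

For uniformly convex hypersurfaces, Theorem \ref{ancient} is due to
Huisken and Sinestrari \cite{HS}; see also \cite{HaHe}. Lynch and Nguyen
\cite{LN} proved the corresponding result under quadratic pinching.

\begin{remark}
None of the restrictions can simply be dropped. Closed totally geodesic
submanifolds show that the size must be restricted in a general $N$. For
small $r$, the product
$\mathbb S^{n-1}(r)\times\mathbb S^1(1)\subset\R^{n+2}$ satisfies
$h^H\ge\e|H|g$ and $|A^-|\le\sqrt{2\e}\,|H|$ with $\e=|H|^{-2}$. So for
$d\ge2$ the constant $\delta_1$ must tend to zero with $\e$. The exponent
$n$ in \eqref{hyp} cannot be lowered, since attaching a tiny handle to the
unit sphere changes $\|\beta_\e\|_{L^p}$ arbitrarily little when $p<n$.
\end{remark}

\begin{remark}
The constant $\delta$ comes from a compactness argument and is not
explicit. Our theorems therefore do not contain those of
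\cite{AB,BN,Ch,LXZ,NV}, which allow $A^-$ of an explicit size. If $H\neq0$
and $|A|^2\le c|H|^2$ with $c<\frac1{n-1}$, then
$h^H\ge\frac{1-(n-1)c}2|H|g$. Hence in dimensions two and three the
constant $\frac4{3n}$ of \cite{AB} can be replaced by any
$c<\frac1{n-1}$, provided $\|A^-\|_{L^n}/\|A\|_{L^n}$ is small in terms of
$c$ and $d$. We do not determine the best constant without this proviso.
\end{remark}

The arguments of \cite{AB,BN,Ch,LXZ,NV} begin by showing that the initial
condition is preserved. We make no such claim for \eqref{hyp}. Instead we
show that \eqref{hyp} forces almost all of the measure $|A|^nd\mu$ to come
from points of contact with the convex hull. This measure then cannot
concentrate, because a vertex of the convex hull would cost a fixed amount
of curvature on each of many scales. The flow therefore exists for a
definite time, during which it becomes smoothly close to a convex
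hypersurface.

Several ingredients are classical. We count critical points of height
functions following Chern and Lashof \cite{CL}. The contact argument is an
Alexandrov--Bakelman--Pucci argument on the normal bundle, of the kind used
by Brendle \cite{Br}. That pinched convexity excludes conical behaviour is
also the theme of Hamilton's theorem \cite{Ha2}. The local energy method
goes back to Struwe \cite{St}, and the Michael--Simon inequality is used
for integral estimates along the flow in \cite{LXYZ}. Hershkovits
\cite{He} studied the smoothing of rough, locally flat initial data in
arbitrary codimension.

Section 2 collects notation and known results. In Section 3 we estimate
the total curvature of the initial submanifold and show that it does not
concentrate. Section 4 turns this into a curvature estimate along the
flow. In Section 5 we show that, as $\delta\to0$, the flows converge to a
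flow of convex hypersurfaces. The theorems are proved in Section 6.

\section{Preliminaries}

Put $m=n+d$. We denote by $B_r(z)$ the Euclidean ball in $\R^m$, and write
$B_r=B_r(0)$. For a normal vector $v$ we write $A_v=\langle A,v\rangle$.
Unless stated otherwise, $C$ and $c$ are positive constants depending only
on $n$, $d$ and $\e$. We use two convergence theorems.

\begin{theorem}[\cite{H1}]\label{huisken}
A closed strictly convex hypersurface of $\R^{n+1}$, $n\ge2$, stays
strictly convex under the flow and contracts to a round point.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{LXZ}}]\label{lxz}
If $N$ satisfies \eqref{amb}, there is $b_0=b_0(n,d,K_1,K_2,L)\ge0$ such
that every closed connected submanifold with $|A|^2<a_n|H|^2-b_0$
contracts to a round point.
\end{theorem}

Let $g_0$ be the Euclidean metric and let $\zeta>0$. We call a smooth
metric $\bar g$ on $B_{10}$ \emph{$\zeta$-flat} if
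\[
\|\bar g-g_0\|_{C^{2,1/2}(B_{10})}+\sup|\bar R|+\sup|\bar\nabla\bar R|\le\zeta^3 .
\]
Under \eqref{amb}, every point of $N$ is the centre of a harmonic chart of
uniform size in which the metric is uniformly bounded in $C^{2,1/2}$ and
equals $g_0$ at the centre \cite{HH}. Dilating such a chart by a factor
tending to infinity gives $\zeta$-flat metrics with $\zeta\to0$.

In the rest of this section $\bar g$ is $\zeta$-flat, $\zeta$ is small in
terms of $m$ and $\e$, and $F_0(M)\subset\bar B_1$. Since $|x|^2$ is convex
for $\bar g$, the flow stays in $\bar B_1$. Set
\[
u=\sqrt{|A|^2+\zeta^2}.
\]
The evolution equations in \cite[Lemma 2.1]{LXZ} give
$\partial_td\mu=-|H|^2d\mu$ and
\[
(\partial_t-\Delta)|A|^2\le-2|\nabla A|^2+C|A|^4+C\zeta^3(|A|^2+|A|).
\]
Since $|\nabla u|\le|\nabla A|$, it follows that
\begin{equation}\label{evol}
(\partial_t-\Delta)u\le Cu^3 .
\end{equation}

A superscript $e$ marks quantities computed with $g_0$. Let $\Gamma$ be
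the Christoffel symbols of $\bar g$, and let $\pi$ be the Euclidean
projection onto the Euclidean normal space. Then
$A^e=\pi(A-\Gamma|_{TM})$. If $h\otimes\nu\in\mathcal C_\e$, then
$h\otimes\pi\nu$ lies in the Euclidean cone $\mathcal C_{\e/2}$. Hence
\begin{equation}\label{compare}
|A^e|\le Cu,\qquad u\le C(|A^e|+\zeta),\qquad
\beta^e_{\e/2}\le C(\beta_\e+\zeta).
\end{equation}
In particular, the Michael--Simon inequality \cite{MS} takes the form
\begin{equation}\label{ms}
\Big(\int_M\psi^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le
C\int_M(|\nabla\psi|+u\psi)\qquad\text{for }0\le\psi\in C^1(M).
\end{equation}

We also use three standard facts. First, the flow continues as long as
$|A|$ stays bounded.

Second, suppose that $s|A|^2\le1$ at all times $s\in(0,t]$, where $t\le1$.
After dilation by $t^{-1/2}$, the flow near any point of the final slice
is a graph over a parabolic ball of fixed size. The graph solves a
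parabolic system with scalar principal part, and Schauder estimates bound
it in $C^{3,1/2}$. Thus, at time $t$,
\begin{equation}\label{interior}
|\nabla A|\le C/t,\quad\text{and intrinsic balls of radius }
\rho\le c\sqrt t\text{ have volume at least }c\rho^n.
\end{equation}

Third, consider a sequence of such flows with $\zeta_j\to0$, with bounded
volume, and with $|A|$ uniformly bounded on compact subintervals of
positive time. After reparametrization, a subsequence converges to a
smooth Euclidean flow of a closed connected manifold. On those
subintervals the maps converge uniformly and the local graphs converge in
$C^3$. This follows from the estimates just described and the compactness
theorem for immersions \cite{La,Bre}.

\section{An estimate for the total curvature}

In this section $F:M^n\to\R^m$ is a closed connected Euclidean submanifold
and $\beta=\beta_\e$. Let $U$ be its unit normal bundle, with fibres
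$U_p$. When $d=1$, integration over $U_p$ means summation over its two
points. At each point we choose an element $h\otimes\nu$ of
$\mathcal C_\e$ nearest to $A$.

\begin{lemma}\label{alg}
Let $v\in U_p$.
\begin{itemize}
\item[(i)] If $A_v$ is not definite, then $|\det A_v|\le C\beta^n$.
\item[(ii)] If $\beta\le|A|/2$ and $\langle v,\nu\rangle\ge0$, then
$A_v\ge\big(\frac\e2\langle v,\nu\rangle|A|-\beta\big)g$.
\item[(iii)] $|A|^n\le C\int_{U_p}|\det A_w|\,dw+C\beta^n$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we may replace $v$ by $-v$, so assume
$s=\langle v,\nu\rangle\ge0$. Since $|A_v-sh|\le\beta$, we have
$A_v\ge(\e s\tr h-\beta)g$. If $A_v$ is not positive definite, then
$s|h|\le s\tr h\le\beta/\e$. Thus $|A_v|\le(1+1/\e)\beta$, which gives
(i). Part (ii) follows from $\tr h\ge|h|\ge|A|-\beta$. Part (iii) is clear
if $\beta\ge\e|A|/8$. Otherwise (ii) gives $A_w\ge\frac\e8|A|g$ whenever
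$\langle w,\nu\rangle\ge\frac12$.
\end{proof}

For $v\in\mathbb S^{m-1}$ let $\ell_v=\langle F,v\rangle$. A point $p$ is
critical for $\ell_v$ exactly when $v\in U_p$, and the Hessian there is
$A_v$. For a compact set $E\subset M$, define
\begin{align*}
\mathcal S(E)&=\{v\in\mathbb S^{m-1}:\ \ell_v\text{ attains its maximum over $M$ at a point of }E\},\\
\mathcal B&=\{(p,v)\in U:\ p\text{ is neither a global maximum nor a global minimum of }\ell_v\}.
\end{align*}
We write $|\mathcal S(E)|$ for the spherical measure of $\mathcal S(E)$.

\begin{prop}\label{morse}
For every compact $E\subset M$,
\begin{equation}\label{hull}
\int_E|A|^n\le C|\mathcal S(E)|+C\int_M\beta^n .
\end{equation}
Moreover,
\begin{equation}\label{total}
\int_{\mathcal B}|\det A_v|\le C\int_M\beta^n,\qquad
c\le\int_M|A|^n\le C+C\int_M\beta^n .
\end{equation}
\end{prop}

\begin{proof}
The map $U\to\mathbb S^{m-1}$, $(p,v)\mapsto v$, has Jacobian
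$|\det A_v|$, and $\ell_v$ is a Morse function for almost every $v$. For
such $v$, let $c_k$ be the number of critical points of index $k$, and put
$\iota(v)=c_1+\dots+c_{n-1}$. The area formula and Lemma \ref{alg}(i) give
\[
\int_{\mathbb S^{m-1}}\iota(v)\,dv\le C\int_M\beta^n .
\]
Since $M$ is connected, the Morse inequalities give $c_0\le1+c_1$ and
$c_n\le1+c_{n-1}$. As $n\ge2$, there are at most $3\iota(v)$ critical
points besides one global maximum and one global minimum. Integration over
$v$ yields the first inequality in \eqref{total}. It also yields
\[
\int_E\int_{U_p}|\det A_v|\,dv\,d\mu\le2|\mathcal S(E)|+C\int_M\beta^n .
\]
Now Lemma \ref{alg}(iii) gives \eqref{hull}, and the case $E=M$ is the
upper bound in \eqref{total}. For the lower bound, every $\ell_v$ has a
critical point, so $|\mathbb S^{m-1}|\le\int_U|\det A_v|\le C\int_M|A|^n$.
\end{proof}

Next we show that the convex hull has no approximate vertices.

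\begin{prop}\label{vertex}
For all $\Lambda,\kappa>0$ there is $r=r(n,d,\Lambda,\kappa)>0$ with the
following property. If $F(M)$ has diameter $1$ and
$\int_M|A|^n\le\Lambda$, then
\[
\big|\mathcal S\big(F^{-1}(\bar B_r(z))\big)\big|\le\kappa\qquad
\text{for all }z\in\R^m .
\]
\end{prop}

\begin{proof}
Suppose that the set $\mathcal S=\mathcal S(F^{-1}(\bar B_r(z)))$ has
measure greater than $\kappa$. We will bound $r$ from below. Translate so
that $z=0$. Then $\langle F,v\rangle\le r$ on $M$ for every $v$ in the
convex hull of $\mathcal S\cup\{0\}$. This hull lies in $\bar B_1$ and has
volume at least $\kappa/m$. It therefore contains a ball $B_\gamma(v_0)$,
where $\gamma\in(0,1]$ depends only on $m$ and $\kappa$. Put
$y(x)=-\langle x,v_0\rangle$. We obtain
\begin{equation}\label{cone}
\gamma|F|\le y(F)+r\qquad\text{on }M.
\end{equation}
We may assume $r\le\gamma/4$. Some point of $M$ has $|F|\le r$, and hence
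$y(F)\le r$. Another has $|F|\ge1/2$, and hence $y(F)\ge\gamma/4$. By
connectedness, $y(F)$ takes every value $\rho\in[r,\gamma/4]$. For such
$\rho$ we claim that
\begin{equation}\label{slab}
\int_{\Omega_\rho}|A|^n\ge c_\gamma,\qquad
\Omega_\rho=\{\rho/2<y(F)<2\rho\}.
\end{equation}
Here $c_\gamma$ and $C_\gamma$ denote positive constants depending only on
$n,d,\gamma$.

Dilate by $1/\rho$, and call the resulting domain $\Omega$. By
\eqref{cone}, $|F|\le3/\gamma$ on $\bar\Omega$. Let
\[
q(x)=\tfrac12|x|^2-40\gamma^{-2}(y(x)-1)^2 .
\]
For $w\in B_1$, consider the function $q(F)+\langle w,F\rangle$ on
$\bar\Omega$. It is at least $-\frac12$ at a point where $y(F)=1$. On
$\partial\Omega$ it is at most
\[
\tfrac92\gamma^{-2}+3\gamma^{-1}-10\gamma^{-2}<-\tfrac12 .
\]
Hence it attains its maximum at some $p\in\Omega$. At that point the
vector $\xi=Dq(F(p))+w$ is normal to $M$, and
\[
|\xi|\le C_\gamma,\qquad D^2q|_{T_pM}+A_\xi\le0 .
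\]
Since $n\ge2$, there is a unit vector $X\in T_pM$ orthogonal to $v_0$, and
$D^2q(X,X)=1$. It follows that $|A(p)|\ge1/C_\gamma$.

We have shown that the map $\Psi(p,\xi)=\xi-Dq(F(p))$, restricted to the
subset
\[
\{(p,\xi):\ p\in\Omega,\ |\xi|\le C_\gamma,\ |A(p)|\ge1/C_\gamma\}
\]
of the normal bundle, covers $B_1$. On this subset its Jacobian satisfies
\[
\big|\det(D^2q|_{T_pM}+A_\xi)\big|\le C_\gamma(1+|A|)^n\le C_\gamma'|A|^n .
\]
The area formula gives \eqref{slab}, since $\int|A|^n$ is scale invariant.

The sets $\Omega_\rho$ with $\rho=r,4r,16r,\dots$ are disjoint. Therefore
$c_\gamma\log_4(\gamma/4r)\le\Lambda$, which is the required lower bound
for $r$.
\end{proof}

The last result of this section describes what happens as the defect tends
to zero.

\begin{prop}\label{plane}
Let $F_j:M_j^n\to\R^m$ be closed connected submanifolds with
$\|\beta\|_{L^n(M_j)}\to0$. Suppose their images converge in Hausdorff
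distance to a compact set $\Sigma$, with convex hull $\K$.
\begin{itemize}
\item[(i)] $\Sigma$ lies in an affine $(n+1)$-plane $P$.
\item[(ii)] If $z\in P$ and $\bar B_{3\rho}(z)\cap P\subset\K$, then
$\int_{F_j^{-1}(\bar B_{2\rho}(z))}|A|^n\to0$.
\end{itemize}
\end{prop}

\begin{proof}
Choose positive numbers $\sigma_j\to0$ with
$\|\beta\|_{L^n(M_j)}\le\sigma_j$, and let
$G_j=\{\beta<\sqrt{\sigma_j}\,|A|\}$. The integral of $|A|^n$ outside
$G_j$ is at most $\sigma_j^{n/2}$. By \eqref{total},
$\int_{G_j}|A|^n\ge c$ for large $j$, and there is $p_j\in G_j$ with
\begin{equation}\label{goodpoint}
\int_{\mathcal B\cap U_{p_j}}|\det A_v|\,dv\le C\sigma_j^n|A(p_j)|^n .
\end{equation}
Along a subsequence, $F_j(p_j)\to z_0$, the normal spaces at $p_j$
converge to a $d$-plane $V$, and the vectors $\nu(p_j)$ converge to some
$\nu_0\in V$.

Let $v\in V$ be a unit vector with $\langle v,\nu_0\rangle>0$. By Lemma
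\ref{alg}(ii), there is $c_v>0$ such that, for large $j$, we have
$A_{v'}\ge c_v|A(p_j)|g$ for all $v'\in U_{p_j}$ in a fixed neighbourhood
of $v$. By \eqref{goodpoint}, the measure of $\mathcal B\cap U_{p_j}$ in
this neighbourhood tends to zero. So there are $v_j\in U_{p_j}$ with
$v_j\to v$ and $(p_j,v_j)\notin\mathcal B$. Since $A_{v_j}>0$, the point
$p_j$ is a global minimum of $\ell_{v_j}$. In the limit,
\[
\langle x-z_0,v\rangle\ge0\qquad\text{for all }x\in\Sigma .
\]
By continuity this also holds when $\langle v,\nu_0\rangle=0$, and then it
holds for both $v$ and $-v$. Thus
$\Sigma\subset P:=z_0+(V^\perp\oplus\R\nu_0)$, which proves (i).

For (ii), let $E_j=F_j^{-1}(\bar B_{2\rho}(z))$ and
$v\in\mathcal S(E_j)$. Denote by $v^P$ the component of $v$ parallel to
$P$. The images of the $F_j$ converge to $\Sigma\subset P$, so
\[
3\rho|v^P|-o(1)\le\max_{M_j}\langle F_j-z,v\rangle\le2\rho|v^P|+o(1),
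\]
uniformly in $v$. Hence $|v^P|=o(1)$ and $|\mathcal S(E_j)|\to0$. Now
apply \eqref{hull}.
\end{proof}

\section{A curvature estimate along the flow}

We return to a flow in $\bar B_1$ with a $\zeta$-flat ambient metric, and
first estimate the local growth of $\int u^n$.

\begin{lemma}\label{energy}
There is $\theta_0>0$ with the following property. Let
$\varphi:\R^m\to[0,1]$ be smooth with $|D\varphi|\le\lambda$, and put
$\phi=\varphi\circ F$. At any time when
$\mathcal E:=\int_{\{\phi>0\}}u^n\le\theta_0$, we have
\[
\frac d{dt}\int_M\phi^2u^n\le C\lambda^2\mathcal E .
\]
\end{lemma}

\begin{proof}
Put $I=\int\phi^2u^{n+2}$ and $J=\int\phi^2u^{n-2}|\nabla u|^2$. We have
$|\nabla\phi|\le C\lambda$ and $|\partial_t\phi|\le C\lambda u$, and both
derivatives vanish where $\phi=0$. Use \eqref{evol}, integrate by parts,
and apply Young's inequality. Since $n(n-1)\ge2$, this gives
\begin{equation}\label{en1}
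\frac d{dt}\int\phi^2u^n\le-J+CI+C\lambda^2\mathcal E .
\end{equation}
We claim that
\begin{equation}\label{en2}
I\le C\mathcal E^{2/n}(I+J+\lambda^2\mathcal E).
\end{equation}
For $n=2$, apply \eqref{ms} to $\psi=\phi u^2$ and use the
Cauchy--Schwarz inequality. For $n\ge3$, put $w=\phi u^{n/2}$ and apply
\eqref{ms} to $\psi=w^{2(n-1)/(n-2)}$. We obtain
\[
\|w\|^2_{L^{2n/(n-2)}}\le C\int(|\nabla w|^2+u^2w^2)\le C(I+J+\lambda^2\mathcal E).
\]
H\"older's inequality gives
$I=\int u^2w^2\le\mathcal E^{2/n}\|w\|^2_{L^{2n/(n-2)}}$, and \eqref{en2}
follows. If $\theta_0$ is small, \eqref{en2} bounds the term $CI$ in
\eqref{en1} by $J+\lambda^2\mathcal E$.
\end{proof}

\begin{lemma}\label{point}
If $t\le1$ and $s|A|^2\le1$ at all times $s\in(0,t]$, then for every
$p\in M$,
\[
t|A|^2(p,t)\le C\Big(\int_{F_t^{-1}(B_{\sqrt t}(F_t(p)))}u^n\Big)^{1/n}.
\]
\end{lemma}

\begin{proof}
Let $\alpha=|A|(p,t)\le t^{-1/2}$. By \eqref{interior}, $|A|\ge\alpha/2$
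on the intrinsic ball of radius $c\alpha t\le c\sqrt t$ about $p$. This
ball has volume at least $c(\alpha t)^n$. So the integral is at least
$c(\alpha^2t)^n$.
\end{proof}

\begin{prop}\label{smooth}
There is $\theta_1>0$ with the following property. Suppose $r\le1$,
$\theta\le\theta_1$, and
\[
\int_{F_0^{-1}(B_r(z))}u^n\le\theta\qquad\text{for all }z\in\R^m .
\]
Then the flow exists on $[0,cr^2]$. On this interval, for all $z$,
\[
\int_{F_t^{-1}(B_r(z))}u^n\le C\theta\le\theta_0,\qquad
t|A|^2\le C\theta^{1/n}\le\tfrac12 .
\]
\end{prop}

\begin{proof}
Fix a cutoff function $\varphi_0$ that equals $1$ on $B_1$ and is
supported in $B_2$. The function
\[
\Theta(t)=\sup_z\int_M\varphi_0\Big(\frac{F_t-z}r\Big)^2u^n\,d\mu_t
\]
is continuous. A ball of radius $2r$ is covered by boundedly many balls of
radius $r$. Hence $\Theta(0)\le C\theta$, and the integral of $u^n$ over
$F_t^{-1}(B_{2r}(z))$ is at most $C\Theta(t)$. As long as this last
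quantity is at most $\theta_0$, Lemma \ref{energy} gives
\[
\Theta(t)\le\Theta(0)+Cr^{-2}\int_0^t\Theta(s)\,ds .
\]
If $\theta_1$ is small, Gronwall's inequality and continuity show that
$\Theta(t)\le2\Theta(0)$ for $t\le cr^2$, as long as the flow exists. We
may take $c\le1$.

On any initial subinterval where $t|A|^2\le1$, Lemma \ref{point} now
improves this bound to $t|A|^2\le C\theta^{1/n}\le\frac12$. By continuity
the improved bound persists. The curvature therefore stays bounded, and
the flow exists up to time $cr^2$.
\end{proof}

\section{Convexity of the limit flow}

Throughout this section, $\bar g_j$ is a sequence of $\zeta_j$-flat
metrics with $\zeta_j\to0$, and $F_{j,0}:M_j^n\to(B_{10},\bar g_j)$ are
closed connected submanifolds. We assume that each image contains the
origin and has Euclidean diameter $1$, and that
\begin{equation}\label{seq}
\|\beta_\e\|_{L^n(M_j)}\le\delta_j\big(1+\|A\|_{L^n(M_j)}\big),\qquad\delta_j\to0 .
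\end{equation}
The corresponding flows are denoted by $F_{j,t}$.

\begin{theorem}\label{limit}
There is $t_0>0$ such that a subsequence of these flows exists on
$[0,t_0]$ and converges on $(0,t_0]$ to a flow of embedded closed strictly
convex hypersurfaces of an affine $(n+1)$-plane.
\end{theorem}

We first construct the limit. The identity
$n\Vol^e(M_j)=-\int\langle H^e,F_{j,0}\rangle$ and H\"older's inequality
give $\Vol^e(M_j)^{1/n}\le\|A^e\|_{L^n}$. By \eqref{compare} and
\eqref{seq},
\[
\|\beta^e_{\e/2}\|_{L^n}\le C(\delta_j+\zeta_j)\big(1+\|A^e\|_{L^n}\big).
\]
Apply \eqref{total} with $\e/2$ in place of $\e$, and absorb the small
term. For large $j$ we find
\begin{equation}\label{bounds}
\|A^e\|_{L^n}\le C,\qquad\Vol(M_j)\le C,\qquad\|\beta^e_{\e/2}\|_{L^n}\to0 .
\end{equation}
After passing to a subsequence, the initial images converge to a compact
set $\Sigma$. Let $\K$ and $P$ be as in Proposition \ref{plane}. Interiors
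and boundaries of subsets of $P$ are taken relative to $P$.

Combine \eqref{hull}, Proposition \ref{vertex}, \eqref{compare} and
\eqref{bounds}. For each $\theta\in(0,\theta_1]$ we obtain
$r(\theta)\in(0,1]$ such that the hypothesis of Proposition \ref{smooth}
holds with $r=r(\theta)$ for all large $j$. Taking $\theta=\theta_1$, we
see that the flows exist on a common interval $[0,t_0]$ with
$t|A|^2\le\frac12$. In particular $|F_{j,t}-F_{j,0}|\le C\sqrt t$. A
subsequence converges to a smooth Euclidean flow
\[
f_t:M_\infty\to\R^m,\qquad 0<t\le t_0,
\]
where $M_\infty$ is closed and connected.

Since $\theta$ can be arbitrarily small, this flow satisfies
\begin{equation}\label{eta}
\eta(t):=\sup_{0<s\le t}\sqrt s\,\max|A|(\cdot,s)\longrightarrow0
\qquad\text{as }t\to0 .
\end{equation}
The maps $f_t$ converge uniformly, as $t\to0$, to a continuous map $f_0$
with image $\Sigma$, and
\begin{equation}\label{move}
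|f_t-f_s|\le C\eta(t)\sqrt t\qquad\text{for }0\le s\le t .
\end{equation}
Affine functions solve the heat equation along $f_t$, so the maximum
principle gives $f_t(M_\infty)\subset\K\subset P$. A closed $n$-manifold
cannot be immersed in $\R^n$. Hence $\K$ has nonempty interior.

\begin{lemma}\label{inside}
For every compact set $Z\subset\Int\K$, the supremum of $|A|(\cdot,t)$ on
$f_t^{-1}(Z)$ tends to zero as $t\to0$.
\end{lemma}

\begin{proof}
Let $z\in\Int\K$. Choose $\rho\le r(\theta_1)/2$ with
$\bar B_{3\rho}(z)\cap P\subset\K$, and put
\[
\mathcal E_j(s,t)=\int_{F_{j,t}^{-1}(B_s(z))}u^n .
\]
By Proposition \ref{plane}(ii), \eqref{compare} and \eqref{bounds}, we
have $\mathcal E_j(2\rho,0)\to0$. By Proposition \ref{smooth},
$\mathcal E_j(2\rho,t)\le\theta_0$ on $[0,t_0]$. For
$\rho\le s'<s\le2\rho$, Lemma \ref{energy} therefore gives
\[
\mathcal E_j(s',t)\le\mathcal E_j(2\rho,0)+\frac C{(s-s')^2}\int_0^t\mathcal E_j(s,\tau)\,d\tau .
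\]
Iterating $2n$ times with $s-s'=\rho/2n$, we get
\[
\mathcal E_j(\rho,t)\le C_\rho\big(\mathcal E_j(2\rho,0)+t^{2n}\big).
\]
Apply Lemma \ref{point} and let $j\to\infty$. For $\sqrt t<\rho/2$ we
obtain $|A|^2\le C_\rho t$ on $f_t^{-1}(B_{\rho/2}(z))$. Finitely many
such balls cover $Z$.
\end{proof}

By this lemma, any part of $\Sigma$ inside $\K$ would be flat. We rule out
such a part by following it to the boundary of $\K$.

\begin{lemma}\label{boundary}
$\Sigma\subset\partial\K$.
\end{lemma}

\begin{proof}
Suppose that $f_0(p_0)\in\Int\K$. For $s>0$, let $\gamma_s$ be a unit
speed geodesic starting at $p_0$ for the metric induced by $f_s$. Along a
sequence $s\to0$, the curves $f_s\circ\gamma_s$ converge locally uniformly
to a curve $\sigma$ in $\K$. The curvature of $f_s\circ\gamma_s$ is at most
$|A|$. By Lemma \ref{inside}, $\sigma$ is a straight unit speed segment up
to the first parameter $l>0$ with $\sigma(l)\in\partial\K$.

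Choose an affine function $y$ on $P$ with $|Dy|=1$, $y\ge0$ on $\K$, and
$y(\sigma(l))=0$. Since $\sigma(0)$ is an interior point of $\K$,
\begin{equation}\label{slope}
y(\sigma(l-\tau))=\alpha\tau\quad\text{for }0\le\tau\le l,\qquad\text{where }\alpha>0 .
\end{equation}

Fix a small $t<l^2$, and write $\eta=\eta(t)>0$. By \eqref{move}, we can
choose $s<t$ in the sequence so that
\begin{equation}\label{close}
|f_t(\gamma_s(\tau))-\sigma(\tau)|\le C\eta\sqrt t\qquad\text{for }0\le\tau\le l .
\end{equation}
Let $p=\gamma_s(l)$, and let $W$ be the ball of radius $2\sqrt t$ about
$p$ in the metric induced by $f_t$.

The images under $f_t$ of geodesics of this metric have curvature at most
$\eta/\sqrt t$. This has two consequences. First,
\begin{equation}\label{exit}
|f_t-f_t(p)|\ge(2-2\eta)\sqrt t\qquad\text{on }\partial W .
\end{equation}
Second, let $\psi(\tau)$ be the restriction of $y\circ f_t$ to a unit speed
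geodesic passing through $p$ at $\tau=0$. Then $\psi\ge0$ and
$|\psi''|\le\eta/\sqrt t$. Also $\psi(0)\le C\eta\sqrt t$ by
\eqref{close}. Since
$\psi(\tau)+\psi(-\tau)\le2\psi(0)+\eta\tau^2/\sqrt t$, we conclude that
\begin{equation}\label{low}
y\circ f_t\le C\eta\sqrt t\qquad\text{on }W .
\end{equation}

By \eqref{close}, $f_t$ maps the path $\gamma_s([l-\sqrt t,l])$ into the
ball of radius $(1+C\eta)\sqrt t$ about $f_t(p)$. If $t$ is small,
\eqref{exit} shows that this path does not leave $W$. Evaluate
\eqref{slope}, \eqref{close} and \eqref{low} at its endpoint
$\gamma_s(l-\sqrt t)$. This gives $\alpha\le C\eta(t)$, which contradicts
\eqref{eta} for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Identify $P$ with $\R^{n+1}$ so that $\K$ contains a ball of radius $2\rho$
about the origin. Fix $0<t\le\min\{t_0,\rho^2/4n\}$. For $\lambda>1$ close
to $1$, choose a smooth strictly convex body $Q$ containing the ball of
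radius $\rho$ about the origin, with
\[
Q\subset\Int\K,\qquad\K\subset\Int(\lambda Q).
\]
Let $Q_s$ be the convex bodies bounded by the flow of $\partial Q$. For
$s\le t$ they contain the ball of radius $\rho/2$ about the origin. By
Lemma \ref{boundary} and the avoidance principle,
\[
f_t(M_\infty)\subset\lambda Q_{t/\lambda^2}\setminus Q_t .
\]

For $\mu>1$, each point of $\mu^{-1}Q_{t/\lambda^2}$ is the centre of a
ball of radius $(1-\mu^{-1})\rho/2$ contained in $Q_{t/\lambda^2}$.
Comparison with shrinking spheres shows that the point lies in $Q_t$,
provided
\[
(1-\mu^{-1})^2\rho^2>8nt(1-\lambda^{-2}).
\]
So $f_t(M_\infty)\subset\lambda\mu Q_t\setminus Q_t$, where we can take
$\mu\to1$ as $\lambda\to1$. Along a sequence $\lambda\to1$, the bodies
$Q_t$ converge to a convex body $\K_t$ with nonempty interior. It follows
that $f_t(M_\infty)\subset\partial\K_t$.

Now $f_t:M_\infty\to\partial\K_t$ is a locally injective continuous map
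between closed connected topological $n$-manifolds. By invariance of
domain it is a covering map. Since $n\ge2$, the sphere $\partial\K_t$ is
simply connected. Thus $f_t$ is an embedding onto a convex hypersurface.

This holds for all small $t>0$. Each of these hypersurfaces has a point of
strict convexity, so Hamilton's strong maximum principle \cite{Ha1} shows
that they are strictly convex. By Theorem \ref{huisken} they remain so up
to time $t_0$.
\end{proof}

\section{Convergence to a round point}

Fix $a=\frac12(\frac1n+a_n)$, so that $\frac1n<a<a_n$. We show that after
some time the flow satisfies a quadratic pinching condition.

\begin{prop}\label{enter}
There are $\delta,D_1,c_0>0$, depending only on $n,d,\e$, with the
following property. Suppose $N$ satisfies \eqref{amb} with
$K_1=K_2=L=i_N=1$, the image $F_0(M)$ has diameter $D\le D_1$, and
\eqref{hyp} holds. Then there is $t_1>0$ such that the flow exists on
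$[0,t_1+c_0D^2]$ and
\[
|A|^2\le a|H|^2-c_0D^{-2}\qquad\text{at time }t_1 .
\]
\end{prop}

\begin{proof}
Otherwise there is, for each $j$, a counterexample with
$\delta=D_1=c_0=1/j$. Take a harmonic chart centred at a point of its
image, and dilate so that the image has Euclidean diameter $1$. Its
diameter in the dilated metric then tends to $1$. We are in the setting of
Section 5. By Theorem \ref{limit}, a subsequence of the flows converges on
$(0,t_0]$ to a strictly convex flow $f_t$.

Extend $f_t$ to its maximal time $T_\infty$. By Theorem \ref{huisken},
there is $t_1\in(t_0,T_\infty)$ at which $|A|^2<a|H|^2$ everywhere. Fix
$t_2\in(t_1,T_\infty)$.

The convergence extends to $[t_0,t_2]$. Indeed, suppose it holds at some
time $t\in[t_0,t_2)$. By \eqref{evol}, for large $j$ the flows $F_j$ exist
with uniformly bounded curvature on $[t,t+\tau]$, where $\tau>0$ depends
only on the maximum curvature of $f$ on $[t_0,t_2]$. Every subsequential
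limit on this interval agrees with $f$, by uniqueness of the flow.
Finitely many such steps reach $t_2$.

Thus, for large $j$, the dilated flow exists up to time $t_2$, and at time
$t_1$ the quantity $a|H|^2-|A|^2$ is bounded below by a positive constant
independent of $j$. Undoing the dilation contradicts the choice of the
counterexamples.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{hyp} is scale invariant. After dilating $N$, we may
therefore assume \eqref{amb} with all constants equal to $1$. Take
$\delta$ from Proposition \ref{enter}, and choose $D_0\le D_1$ with
$c_0D_0^{-2}>b_0$, where $b_0$ is the constant in Theorem \ref{lxz}. At
time $t_1$ we have $|A|^2<a_n|H|^2-b_0$, so the flow contracts to a round
point. In Euclidean space the diameter restriction is removed by scaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Let $\delta_1=\min\{\delta/\sqrt n,\e/2\}$. Since $\tr h^H=|H|$, the
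tensor $h^H\otimes H/|H|$ lies in $\mathcal C_\e$. Hence
\[
\beta_\e\le|A^-|\le\delta_1|H|\le\delta|A|,
\]
and \eqref{hyp} holds. This settles the Euclidean case.

In general, each eigenvalue $\lambda$ of $h^H$ satisfies
$\lambda(|H|-\lambda)\ge\e^2|H|^2$. The Gauss equation gives
\[
{\rm Ric}\ge|H|h^H-(h^H)^2-\big(|A^-|^2+(n-1)K_1\big)g
\ge\big(\tfrac34\e^2b_1^2-(n-1)K_1\big)g .
\]
If $b_1$ is large, Myers' theorem shows that $M$ has diameter at most
$D_0$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ancient}]
We may take $T<\infty$ to be the maximal time. Let $s_k\to-\infty$ be the
given times, and let $D_k$ be the diameter of $F_{s_k}(M)$. Comparison
with shrinking spheres gives $D_k^2\ge2n(T-s_k)\to\infty$. By Proposition
\ref{enter} and scaling, there are times
\[
t_k\le T-c_0D_k^2\longrightarrow-\infty
\]
at which $|A|^2<a|H|^2$. This strict inequality is preserved by the flow,
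since $a<\frac4{3n}$ \cite[Theorem 2]{AB}. It therefore holds at all
times. Lynch and Nguyen \cite{LN} proved that a closed ancient solution in
Euclidean space with $H\neq0$ and $|A|^2\le a|H|^2$, for a constant
$a<a_n$, is a family of shrinking round spheres. The theorem follows.
\end{proof}

\end{document}
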